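# Scattering of Two Like Charges with Radiation Reaction at Arbitrary Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Dirac's classical electron theory, point charges interact through their retarded fields and are subject to radiation reaction. The resulting Lorentz–Dirac equations are of third order, have unbounded state-dependent delays, and must be supplemented by a condition in the infinite future that discards runaway solutions. Whether this condition can be met when two charges interact strongly has been an open problem. We consider two like charges with arbitrary masses in $3+1$ space-time dimensions and prove: 1) All incoming data with distinct velocities, whatever the energy and the impact parameter, are realized by a global solution without collision or runaway; 2) Every global planar solution that radiates a finite amount of energy scatters. There is no smallness assumption. The proof combines a Leray–Schauder argument with a priori estimates derived from the total radiated energy.

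## 1. Introduction and Main Results

Two point charges that interact through their retarded fields and recoil from their own radiation form the simplest interacting system of classical electrodynamics. Dirac [4] derived its equations of motion from the conservation of energy and momentum. We use Gaussian units with $c=1$ and the signature $(-+++)$. The world lines $z_i(s)$ are parametrized by proper time, $u_i=\dot z_i$, $a_i=\dot u_i$, and $|b|=(b\cdot b)^{1/2}$ whenever $b\cdot b\ge0$. Throughout, $\{i,j\}=\{1,2\}$. The Lorentz–Dirac equations read

$$a_i-\tau_i\left(\dot a_i-|a_i|^2u_i\right)=\frac{K_i}{m_i},\qquad \tau_i=\frac{2e_i^2}{3m_i},\tag{1}$$

where $K_i$ is the force exerted by the retarded Liénard–Wiechert field of the other charge:

$$K_i=e_1e_2\left[\frac{(1+a_j\cdot R)(\Gamma R-\sigma u_j)}{\rho^3}-\frac{(a_j\cdot u_i)R+\sigma a_j}{\rho^2}\right],\tag{2}$$

$$R=z_i(s)-z_j(s'),\qquad \rho=-u_j\cdot R,\qquad \sigma=-u_i\cdot R,\qquad \Gamma=-u_i\cdot u_j .\tag{3}$$

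Here $u_j$ and $a_j$ are evaluated at the retarded proper time $s'$, for which $R$ is null and future directed.

Already for $K_i=0$, equation (1) has runaway solutions with $|a_i|\sim e^{s/\tau_i}$. Dirac therefore admitted only solutions whose accelerations vanish in the infinite future. With this condition, the acceleration depends on the future force, while the force depends on the past motion. The theory describes a collision of two electrons only if this problem of mixed type has a solution.

Without radiation reaction, global solutions for like charges on a straight line are known for retarded interaction [5, 3] and for time-symmetric interaction [1, 2]. Hale and Stokes [8] constructed runaway-free solutions for one charge in suitable external fields. For opposite charges approaching head-on, Eliezer [6] found that the condition in the future cannot be met. For like charges, head-on collisions were computed numerically by Huschilt and Baylis [9], and the scattering solutions of (1) were expanded formally to sixth order in the charges in [12]. The closest rigorous result is due to Zou [14]. It concerns the reduced-order Landau–Lifshitz version of (1) and gives scattering solutions for either sign of $e_1e_2$, unique in an analytic class, provided the impact parameter is sufficiently large. We know of no existence theorem for (1) that covers strong encounters.

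We solve the existence problem for two like charges and all incoming data. In an inertial frame we write $z_i=(t,x_i(t))$, $v_i=\dot x_i$, $\gamma_i=(1-|v_i|^2)^{-1/2}$ and $r(t)=|x_1(t)-x_2(t)|$. Dots on $x_i$ and $v_i$ denote $t$-derivatives. A *motion* is a pair of disjoint time-like $C^2$ world lines, defined for all $t\in\mathbb R$, with $\gamma_1,\gamma_2$ bounded for $t\le0$. A *solution* is a $C^3$ motion satisfying (1). The radiated energy is [10, Ch. 14]

$$E_{\rm rad}=\frac1{4\pi}\int_{S^2}\int_{\mathbb R}\Big|n\times\partial_h^2\sum_i e_ix_i(h,n)\Big|^2dh\,dn,\tag{4}$$

where $x_i(h,n)$ is the position of charge $i$ at the time when $t-n\cdot x_i(t)=h$.

Incoming data consist of two points $Z_i$ and two future-directed unit time-like vectors $U_1\neq U_2$. The long range of the Coulomb force produces logarithmic corrections to the asymptotes, with coefficients

$$A_i=\frac{e_1e_2}{m_i}\,\frac{U_j-\Gamma_0U_i}{(\Gamma_0^2-1)^{3/2}},\qquad \Gamma_0=-U_1\cdot U_2 .\tag{5}$$

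**Theorem 1.1 (Existence).** *Let $m_1,m_2>0$ and $e_1e_2>0$. For any incoming data there is a $C^\infty$ solution of (1) with the following properties.*

*a) As $s\to-\infty$,*
$$u_i(s)\to U_i,\qquad z_i(s)-Z_i-U_is+A_i\log|s|\to0.\tag{6}$$

*b) There are $c,C>0$ such that, at all times,*
$$|a_i(s)|\le\frac{C}{1+s^2},\qquad r(t)\ge c\,(1+|t|).\tag{7}$$

*c) The limits $U_i^+=\lim_{s\to\infty}u_i(s)$ exist, are distinct, and satisfy*
$$\sum_i m_iU_i^0=\sum_i m_i(U_i^+)^0+E_{\rm rad}.\tag{8}$$

We make no claim about uniqueness. Any two straight lines lie in a three-dimensional affine subspace, so after a Poincaré transformation the data lie in $\{x^3=0\}$. We call motions in this subspace *planar*, and the solution we construct is of this kind. For planar solutions, Dirac's condition follows from finiteness of the radiated energy alone.

**Theorem 1.2 (Finite radiation implies scattering).** *Let $e_1e_2>0$. For every planar solution with $E_{\rm rad}<\infty$, the four-velocities converge to distinct limits and $|a_i|=O(t^{-2})$ as $t\to\infty$.*

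We use the Leray–Schauder scheme of Bauer [1] and of Deckert and Hinrichs [3], with reference trajectories, a weighted norm for the accelerations, and a priori bounds showing that all fixed points scatter. As in [3], we estimate a force by a total differential of a retarded Coulomb potential; see (13).

The a priori bounds in those papers rely on the fixed sign of the accelerations on a line. We use the bound on $E_{\rm rad}$ instead. Because of interference, this bound does not control the individual Larmor integrals. For example, two equal charges moving along $x=\pm\sqrt{1+v^2t^2}$ do not radiate at all, since $x_1(h,n)+x_2(h,n)$ is affine in $h$. Most of our work consists in recovering control of each charge in spite of such cancellations.

## 2. Proof of Theorem 1.1

We use the following form of the Leray–Schauder theorem.

**Theorem 2.1 (Leray–Schauder; see [7]).** *Let $B$ be a Banach space and $\mathcal O$ an open subset of $[0,1]\times B$ containing $(0,0)$. Let $H:\mathcal O\to B$ be continuous, and suppose that every point has a neighborhood with relatively compact image. If $H(0,\cdot)=0$ and $\Sigma=\{(\lambda,\psi)\in\mathcal O:H(\lambda,\psi)=\psi\}$ is compact, then $\Sigma$ contains a point with $\lambda=1$.*

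This is the homotopy invariance of the degree, applied on a finite union of such neighborhoods covering $\Sigma$.

From now on all motions are planar, and inertial frames are those of $\mathbb R^{2+1}$. We assume $e_1,e_2>0$ and put $e=e_1+e_2$ and $\langle s\rangle=1+|s|$. In a fixed laboratory frame, $\|\cdot\|$ is the Euclidean norm and bold letters denote spatial parts. Positive constants $c,C$ may change from line to line and may always depend on the masses and charges.

Replacing $e_i$ by $\sqrt\lambda\,e_i$ turns (1) into

$$a_i-\lambda\tau_i\dot a_i=\lambda f_i,\qquad f_i:=K_i/m_i-\tau_i|a_i|^2u_i .\tag{9}$$

For $\lambda>0$, dilation by $1/\lambda$ maps solutions of (9) to solutions of (1). Choose $Z_i^\lambda$ continuous in $\lambda\in[0,1]$, equal to $Z_i$ for $\lambda=1$, and such that the lines $Z_i^\lambda+U_is$ are disjoint for $\lambda=0$. Fix a smooth function $\ell$ with $\ell(s)=-\log|s|$ for $s\le-1$ and $\ell(s)=0$ for $s\ge0$.

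Let $B$ be the space of continuous $\psi=(\psi_1,\psi_2):\mathbb R\to\mathbb R^2\times\mathbb R^2$ with finite norm

$$\|\psi\|_B=\sup_{s\le0}\langle s\rangle^{5/2}|\psi(s)|+\sup_{s\ge0}\langle s\rangle^{3/2}|\psi(s)|.$$

To $(\lambda,\psi)$ we associate the world lines determined by

$$\mathbf u_i(s)=\mathbf U_i+\lambda\mathbf A_i\ell'(s)+\int_{-\infty}^s\psi_i,\qquad \eta_i(s):=z_i(s)-Z_i^\lambda-U_is-\lambda A_i\ell(s)\xrightarrow{s\to-\infty}0 .\tag{10}$$

This is possible because $A_i\cdot U_i=0$ implies $u_i-U_i-\lambda A_i\ell'=O(|s|^{-3/2})$ as $s\to-\infty$. Let $\mathcal O$ be the set on which $\inf_t r(t)/\langle t\rangle>0$. Equivalently, the world lines are disjoint and have distinct final velocities. On $\mathcal O$ we define

$$H_i(\lambda,\psi)(s)=\lambda\int_0^\infty e^{-\xi}\,\mathbf f_i(s+\lambda\tau_i\xi)\,d\xi-\lambda\mathbf A_i\ell''(s),\tag{11}$$

which is the usual integro-differential form of the equation [11]. Clearly $H(0,\cdot)=0$. A fixed point with $\lambda>0$ gives $C^3$ world lines satisfying the spatial part of (9). The difference of the two sides of (9) is orthogonal to $u_i$, so the time component holds as well.

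We call $(\lambda,\psi)$ *$M$-tame* if

$$\begin{aligned}&\gamma_i\le M,\qquad |a_i|\le M\langle s\rangle^{-3/2},\qquad r(t)\ge\langle t\rangle/M&&\text{at all times},\\ &|a_i|\le M\langle s\rangle^{-2},\qquad\|z_i-U_is\|\le M\log(2+|s|)&&\text{for }s\le0.\end{aligned}\tag{12}$$

Our aim is the following a priori estimate.

**Proposition 2.1.** *There is an $M$ such that every point of $\Sigma$ is $M$-tame.*

Its proof is given at the end of this section. It uses Theorem 1.2, whose proof in Section 3 depends only on the lemmas below. We begin with the force.

**Lemma 2.1.** *Consider a motion.*

*a) We have $K_i\cdot R=e_1e_2\sigma/\rho^2$, so $K_i$ never vanishes. If $J$ is the arc of retarded points of a compact arc $J^+$ of world line $i$, then*
$$\int_{J^+}|K_i|\,ds\le C\int_J\Big(\frac1{\rho^2}+\frac{|a_j|}\rho\Big)ds'+\frac C{\min_J\rho}.\tag{13}$$

*b) In any frame write $R=(t-t')(1,n)$ and $r=r(t)$. If $1-n\cdot v_j(t')\ge c_0>0$, then, with $C=C(c_0)$,*
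$$|K_i|\le C\gamma_i\Big(\frac1{r^2}+\frac{|\dot v_j(t')|}r\Big),\qquad |K_i|\,ds\le C\Big(\frac{dt}{r^2}+\frac{|\dot v_j(t')|\,dt'}r\Big).\tag{14}$$

*c) For a solution, almost everywhere,*
$$\tau_i\frac{d|a_i|}{ds}\ge|a_i|-\frac{|K_i|}{m_i}.\tag{15}$$
*Consequently, for every compact arc $J$ of world line $i$,*
$$\int_J|a_i|\,ds\le C\int_J|K_i|\,ds+C\sup_{J'}\Big(\int_{J'}|a_i|^2ds\Big)^{1/2},\tag{16}$$
*where $J'$ runs over the subarcs of $J$ of proper length at most one.*

*Proof.* a) The first identity is read off (2). Put $D=\rho/\sigma$. Differentiating $R\cdot R=0$ and (3) gives

$$ds=D\,ds',\qquad \frac{d\rho}{ds'}=\Gamma D-1-a_j\cdot R,\qquad\frac{d\sigma}{ds}=1-\frac\Gamma D-a_i\cdot R.\tag{17}$$

The vector $b=a_j+(a_j\cdot R)u_j/\rho$ satisfies $b\cdot R=0$ and $|b|\le|a_j|$. The bracket in (2) equals
$$\frac{\Gamma R-\sigma u_j}{\rho^3}-\frac{(b\cdot u_i)R+\sigma b}{\rho^2}.$$
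The numerators have squared lengths $2\Gamma\rho\sigma-\sigma^2\le\Gamma^2\rho^2$ and $\sigma^2|b|^2$. Hence
$$|K_i|\,ds\le e_1e_2\left(\Gamma D/\rho^2+|a_j|/\rho\right)ds'.$$
By (17), $\Gamma D\le1+d\rho/ds'+|a_j|\rho$, and integration gives (13).

b) We have $t-t'\ge r/2$. The velocity field of charge $j$ is therefore $O(r^{-2})$, and passing to the rest frame of $i$ multiplies this bound by at most $C\gamma_i$. The acceleration field is a null field with direction $n$ and amplitude $O(|\dot v_j|/r)$. Its amplitude is multiplied by $\gamma_i(1-n\cdot v_i)$. Finally, $(1-n\cdot v_i)\,dt=(1-n\cdot v_j)\,dt'$.

c) Multiplying (1) by $a_i$ gives (15). If $J$ has proper length at most one, (16) is the Cauchy–Schwarz inequality. Otherwise integrate (15) up to the point where $|a_i|$ is minimal on the last unit subarc, and use Cauchy–Schwarz on the remainder. ∎

**Lemma 2.2.** *The set $\mathcal O$ is open, and each of its points has a neighborhood consisting of $M$-tame points for some $M$. The map $H$ is continuous. For each $M$, it maps the $M$-tame points into a compact set.*

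*Proof.* The first two assertions follow from (10), since $u_i$ depends continuously on $(\lambda,\psi)$ in the supremum norm and $z_i(0)$ does so too. For an $M$-tame point we claim that

$$\|f_i-A_i\ell''\|\le C(M)\begin{cases}\langle s\rangle^{-3}\log(2+|s|),&s\le0,\\ \langle s\rangle^{-2},&s\ge0.\end{cases}\tag{18}$$

Since the speeds are bounded away from one, $s'/s$ lies between positive constants for large $|s|$. The bound for $s\ge0$, and for bounded $s$, then follows from (14). For $s\to-\infty$, dilate by $1/|s|$. The positions, velocities and acceleration entering (2) then differ by $O(|s|^{-1}\log|s|)$ from those of the straight lines $U_ks$. For these lines $K_i/m_i=A_i/s^2$. This proves (18).

By (11), $H_i$ obeys the bound (18) as well. Its derivative is bounded uniformly in $\lambda$, because the derivative of the first term in (11) is
$$\frac1{\tau_i}\Big(\int_0^\infty e^{-\xi}\mathbf f_i(s+\lambda\tau_i\xi)\,d\xi-\mathbf f_i(s)\Big).$$
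The decay in (18) is strictly faster than that required by $\|\cdot\|_B$, so the Arzelà–Ascoli theorem gives compactness. Convergence of $(\lambda,\psi)$ in $\mathcal O$ implies pointwise convergence of $H(\lambda,\psi)$, and compactness improves this to convergence in $B$. ∎

**Lemma 2.3.** *A solution with bounded $\gamma_i$, with $|a_i|\le C\langle s\rangle^{-3/2}$ and with $r\ge c\langle t\rangle$ satisfies the energy balance (8), where $U_i$ and $U_i^+$ are its limiting four-velocities.*

*Proof.* Split the retarded field $F_i=(E_i,B_i)$ on $\mathbb R^3$ into its velocity and acceleration parts, $F_i^v+F_i^a$. We have $|F_i^v|\le C|x-x_i(t)|^{-2}$ and $|F_i^a|\le C|x-x_i(t)|^{-1}$. The part of $F_i^a(t,\cdot)$ emitted during a set $I$ of times has squared $L^2$ norm at most $C\int_I|\dot v_i|^2$. Thus
$$\mathcal I(t)=\frac1{4\pi}\int(E_1\cdot E_2+B_1\cdot B_2)\,d^3x$$
is finite, and Poynting's theorem gives $d\mathcal I/dt=-\sum_iK_i^0/\gamma_i$.

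The terms of $\mathcal I$ containing a velocity field vanish as $|t|\to\infty$. Indeed, the two balls of radius $|t|^{1/2}$ around the charges contribute $O(|t|^{-1/2})$, and their complement contributes $O(|t|^{-1/4})$ by Cauchy–Schwarz.

The remaining term vanishes as $t\to-\infty$. As $t\to\infty$, it tends to the interference term of (4). To see this, use coordinates $x=(t-h)n$. For bounded $h$, the fields $(t-h)F_i^a$ converge uniformly to the radiation fields, and the contribution of large $|h|$ is uniformly small by the $L^2$ bound.

By Larmor's formula, the diagonal terms of (4) are $m_i\tau_i\int|a_i|^2dt$. Integrating the time component of (1) and summing over $i$ now gives (8). ∎

We next put the radiation of a planar motion in invariant form. Label the space-like planes of $\mathbb R^{2+1}$ as $\{t-\nu\cdot x=h\}$ with $|\nu|<1$. World line $i$ meets such a plane in exactly one point $(t_i(h,\nu),x_i(h,\nu))$. Define

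$$P=\sum_ie_ix_i(h,\nu),\qquad y=\partial_h^2P,\qquad d\mu=\big(|y|^2-(\nu\cdot y)^2\big)\,dh\,d\nu.\tag{19}$$

Writing $n=(\nu,\pm\sqrt{1-|\nu|^2})$ in (4) gives

$$2\pi E_{\rm rad}=\int\frac{d\mu}{\sqrt{1-|\nu|^2}}.\tag{20}$$

In particular, the total mass of $\mu$ is at most $2\pi E_{\rm rad}$.

The measure $\mu$ does not depend on the frame. If the planes are written as $\{-N\cdot z=\tilde h\}$ with unit normal $N=(1-|\nu|^2)^{-1/2}(1,\nu)$, then
$$d\mu=\Big|\partial_{\tilde h}^2\sum_ie_iz_i\Big|^2d\tilde h\,dN,$$
where $dN=(1-|\nu|^2)^{-3/2}d\nu$ is hyperbolic area.

We write $\mu[J]$ for the measure of the set of planes that meet $J$. We also let $d_i(s)$ be the simultaneous distance between the charges at $z_i(s)$, measured in the rest frame of $i$. Since all speeds are below one, $d_i\ge r/(2\gamma_i)$ in every frame, and $d_j(s')\le2\rho$.

**Lemma 2.4.** *For every arc $J$ of world line $i$ and in every frame,*
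$$\int_J|\dot v_i|^2dt\le C\mu[J]+C\int_J\frac{dt}{r^2},\tag{21}$$
$$\int_J|a_i|^2ds\le C\mu[J]+C\int_J\frac{ds}{d_i^2}.\tag{22}$$
*The constants depend only on the charges.*

*Proof.* Fix $\chi\in C_c^\infty(\{|\nu|<1/20\})$ with $\chi\ge0$ and $\int\chi=1$. Define
$$Q(v)=\int\chi(\nu)\frac{(1-\nu\cdot v)\,\mathrm{Id}+v\otimes\nu}{(1-\nu\cdot v)^3}\,d\nu,\qquad\mathcal A(t,x)=\int\chi(\nu)\,\delta'(\nu\cdot x-t)\,d\nu .$$
For all $|v|\le1$, the matrix $Q(v)$ is within $1/2$ of the identity. The function $\mathcal A$ is smooth away from the origin, homogeneous of degree $-2$, and supported in $\{|t|\le|x|/20\}$.

We average $y$ against $\chi$ over the planes through $z_i(t)=(t,x_i(t))$. For charge $i$ we differentiate $\partial_hx_i=v_i/(1-\nu\cdot v_i)$. For charge $j$ we differentiate $\partial_hx_j=\int\delta(h-t'+\nu\cdot x_j(t'))\,v_j(t')\,dt'$. This gives

$$e_iQ(v_i)\dot v_i(t)=\int\chi(\nu)\,y(t-\nu\cdot x_i(t),\nu)\,d\nu-e_j\int\mathcal A\big(z_j(t')-z_i(t)\big)v_j(t')\,dt'.\tag{23}$$

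In the last integral, $|t'-t|\le r(t)/19$ and the integrand is $O(r(t)^{-2})$. Therefore
$$|\dot v_i(t)|^2\le C\int_{|\nu|<1/20}|y(t-\nu\cdot x_i(t),\nu)|^2d\nu+\frac C{r(t)^2}.$$
Integration with $dh=(1-\nu\cdot v_i)\,dt$ gives (21). For (22), apply the same pointwise bound in each instantaneous rest frame. Then integrate using the invariant form of $\mu$ and $d\tilde h=-N\cdot u_i\,ds\ge ds$. ∎

The next lemma uses the like sign of the charges. It requires no lower bound on their distance.

**Lemma 2.5.** *Let a motion satisfy $E_{\rm rad}\le E$, $|x_i(0)|\le G$, and $\gamma_i\le G$ for $t\le0$, for $i=1,2$.*

*a) For $t\le T$ we have $\gamma_i(t)\le C(E,G,T)$.*

*b) Each world line eventually enters the future light cone of any given point.*

*Proof.* Put $g(\nu)=(\int|y|^2dh)^{1/2}$ and $d\omega=\sqrt{1-|\nu|^2}\,d\nu$. By (20), $\int g^2d\omega\le2\pi E$. From $t_k=h+\nu\cdot x_k$ we obtain

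$$\sum_k\frac{e_k}{1-\nu\cdot v_k}=\sum_ke_k\,\partial_ht_k=e+\nu\cdot\partial_hP.\tag{24}$$

Both terms on the left are positive. At $h=-G$ both crossing times are nonpositive, so (24) is bounded there. Its $h$-derivative is $\nu\cdot y$. Hence, for $-G\le h\le h_0$,
$$\frac1{1-\nu\cdot v_i(t_i(h,\nu))}\le C(1+g(\nu)),\qquad t_i(h,\nu)\le C(1+g(\nu)),$$
with $C=C(G,h_0)$.

a) For $0\le t\le T$, take $h=t-\nu\cdot x_i(t)\in[-G,2T+G]$. We obtain a bound for
$$\int\frac{d\omega}{(1-\nu\cdot v_i(t))^2}=\frac\pi2\int_{-1}^1\frac{1-\xi^2}{(1-|v_i(t)|\xi)^2}\,d\xi .$$
The right-hand side tends to infinity as $|v_i(t)|\to1$.

b) Otherwise $|x_i(t)|\ge t-C_1$ for some $C_1\ge0$ and all large $t$. Consider the cap $S_t=\{\nu:\nu\cdot x_i(t)>(1-1/t)|x_i(t)|\}$. On $S_t$ we have $t-\nu\cdot x_i(t)\le C_1+1$, and so
$$t\le t_i(C_1+1,\nu)\le C(1+g(\nu)).$$
Since $\omega(S_t)$ is of order $t^{-2}$, this gives $\int_{S_t}(1+g)^2d\omega\ge c$. That is impossible, because $(1+g)^2$ is integrable and $\omega(S_t)\to0$. ∎

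We now describe the limits that arise when the radiation tends to zero. The differential identity used for this is familiar from the converse of Abel's theorem; compare [13].

**Lemma 2.6.** *Let a sequence of motions converge locally uniformly to Lipschitz curves $x_1,x_2$. Suppose that their measures $\mu$ tend to zero on compact sets of planes. Put $X=x_1-x_2$.*

*a) The function $e_1x_1+e_2x_2$ is affine in $t$, and $|X|^2$ is a polynomial of degree at most two. Either $X$ is affine up to sign, or it takes values in a fixed line through the origin.*

*b) Suppose in addition that $X$ never vanishes, that the limiting speeds are bounded away from one, and that the $n$-th motion satisfies*
$$\varepsilon a_i-\tau_i(\dot a_i-|a_i|^2u_i)=K_i/m_i\tag{25}$$
*with $\varepsilon=\varepsilon_n\to\varepsilon_\infty$. Then the limit is smooth and satisfies (25) with $\varepsilon=\varepsilon_\infty$.*

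*Proof.* a) Differentiating $t_k=h+\nu\cdot x_k(t_k)$ shows that $\partial_{\nu_\beta}x_k^\alpha=x_k^\beta\,\partial_hx_k^\alpha$. Hence
$$\partial_h^3\sum_ke_kx_k^\alpha x_k^\beta=\partial_{\nu_\beta}y^\alpha+\partial_{\nu_\alpha}y^\beta .$$
Along the sequence, the crossing points converge locally uniformly and $y\to0$ in $L^2_{\rm loc}$. In the limit, therefore, $P$ is affine in $h$ and $\sum_ke_kx_k\otimes x_k$ is quadratic in $h$. By continuity this holds for every $\nu$. At $\nu=0$ we find that
$$e_1e_2\,X\otimes X=e\sum_ke_kx_k\otimes x_k-P\otimes P$$
is a polynomial in $t$ of degree at most two.

Let $p,q$ be the diagonal entries of $X\otimes X$ and $w$ its off-diagonal entry, so that $pq=w^2$. If $p$ or $q$ vanishes identically, $X$ stays in a line. If one of them, say $p$, is an irreducible quadratic, then $w$ is a constant multiple of $p$, and again $X$ stays in a line. In the remaining case $p$ and $q$ are squares of affine functions, and $X$ is affine up to sign.

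b) Smoothness follows from a). By (21), the velocities converge locally uniformly. In (23), the first integral tends to zero in $L^2_{\rm loc}$ and the second converges locally uniformly. Thus the accelerations converge strongly in $L^2_{\rm loc}$. The retarded times converge in $C^1_{\rm loc}$, with positive limiting derivative. We can therefore pass to the limit in (25) in the sense of distributions. ∎

**Lemma 2.7.** *Let a solution have $\mu$ of total mass at most $E$, and let $\gamma_1,\gamma_2\le G$ on $[-1,1]$. Then $r(0)\ge c(E,G)>0$.*

*Proof.* Suppose that $r_n(0)\to0$ for a sequence of such solutions. Let $t_n$ minimize $r_n(t)/(1-|t|)$ on $(-1,1)$, and put $\varepsilon_n=r_n(t_n)$ and $l_n=1-|t_n|$. Then $\varepsilon_n/l_n\to0$, and $r_n\ge\varepsilon_n/2$ for $|t-t_n|\le l_n/2$.

Move the point of world line $1$ at time $t_n$ to the origin and dilate by $1/\varepsilon_n$. This multiplies $\mu$ by $\varepsilon_n$ and turns (1) into (25) with $\varepsilon=\varepsilon_n$. By Lemma 2.6, a subsequence converges to a motion with $r\ge1/2$ and $\gamma_i\le G$ that satisfies (25) with $\varepsilon=0$.

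If $X$ is affine, both accelerations vanish. Then $K_i=0$, contrary to Lemma 2.1a). Otherwise both world lines lie in one time-like two-plane. If $\theta_i$ is the rapidity in that plane, (25) gives $\tau_i|d^2\theta_i/ds^2|=|K_i|/m_i>0$. So $\theta_i$ is strictly convex or strictly concave on all of $\mathbb R$. This is impossible, because $\theta_i$ is bounded. ∎

The last lemma excludes the onset of a runaway at large distance. It assumes bounds on the velocities only in the past.

**Lemma 2.8.** *For all $E,G$ there are $L,C$ with the following property. Suppose that a solution has $\mu$ of total mass at most $E$, that $r(t)\ge L$, and that $\gamma_1,\gamma_2\le G$ on $[t-Cr(t),t]$. Then $|a_i|\le C/r(t)^2$ at time $t$.*

*Proof.* Write $r=r(t)$, let $s$ be the proper time of charge $i$ at time $t$, and put $\Delta=1+2\tau_i\log r$. We take $L$ large.

Suppose $\xi\le\Delta$ and $\gamma_i\le r^{1/4}$ on $[s,s+\xi]$. The elapsed coordinate time is then at most $r^{1/2}$, so the distance stays above $r/2$ and $d_i\ge r^{3/4}/4$. By (22), $\int_s^{s+\xi}|a_i|\le C\sqrt\xi$, whence
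$$\gamma_i(s+\xi)\le Ce^{C\sqrt\xi}<r^{1/4}.$$
By continuity, these bounds hold for all $\xi\le\Delta$. By (22) again, $|a_i(s+\xi_1)|\le C$ for some $\xi_1\in[\Delta-1,\Delta]$. Integrating (15) gives

$$|a_i(s)|\le\frac C{r^2}+C\int_0^\Delta e^{-\xi/\tau_i}|K_i(s+\xi)|\,d\xi .\tag{26}$$

The retarded times occurring here fill an interval $I\subset[t-Cr,t-r/8]$ of length at most $Cr^{1/2}$. On $I$ the distance is comparable to $r$, since $\gamma_k\le G$ in the past. By (21), $\int_I|\dot v_j|\le Cr^{1/4}$. The second bound in (14) and (26) thus give $|a_i(s)|\le C$.

The first bound in (14) and (26) give
$$|a_i(s)|\le\frac C{r^2}+\frac Cr\sup_I|a_j|.$$
After enlarging $L$ and the interval in the hypothesis, we may apply both conclusions at the retarded times and at their retarded times. This yields the bound $C/r$, and then $C/r^2$. ∎

*Proof of Proposition 2.1.* The only fixed point with $\lambda=0$ is $\psi=0$, so let $\lambda>0$. By Lemmas 2.2 and 2.3, the dilated solution of (1) has $E_{\rm rad}\le E:=\sum_im_iU_i^0$. Lemma 2.8 therefore gives

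$$|a_i|\le\frac{C\lambda}{r(t)^2}\quad\text{at time }t,\qquad\text{if }\gamma_1,\gamma_2\le G\text{ on }(-\infty,t]\text{ and }r(t)\ge\lambda L,\tag{27}$$

with $C,L$ depending only on $E,G$.

**Step 1 (the remote past).** Let $t_0$ be very negative, in terms of the data only. The bounds $\|u_k-U_k\|\le1$ and $\|\eta_k\|\le1$ hold near $t=-\infty$. Suppose that they hold for $k=1,2$ up to a time $t_1\le t_0$. Up to that time, $r\ge c|t|$ and $s$ is comparable to $t$. So (27) gives
$$|a_i|\le C\lambda s^{-2},\qquad\|u_i-U_i\|\le C\lambda|s|^{-1}.$$
The proof of (18) for $s\to-\infty$ uses only the past and therefore applies. Integrating (9) twice gives
$$\eta_i(s)=\lambda\tau_i\big(u_i(s)-U_i\big)+\lambda\int_{-\infty}^s(s-\xi)\,(f_i-A_i\ell'')(\xi)\,d\xi=O\Big(\frac{\lambda\log|s|}{|s|}\Big).$$
This strictly improves the assumed bounds. Hence all these estimates hold for $t\le t_0$, uniformly on $\Sigma$.

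It now suffices to show that every sequence $(\lambda_n,\psi_n)$ in $\Sigma$ has a subsequence that is tame with a common $M$. We may assume that $\lambda_n$ converges.

**Step 2 ($\lambda_n\to0$).** By Step 1, the positions and velocities at time $t_0$ converge to those of two disjoint, non-parallel straight lines, with velocities $V_k$ say. Fix $\delta>0$ small and let $n$ be large. As long as $|v_k-V_k|\le\delta$ on $[t_0,t]$, we have $r(t)\ge c\langle t\rangle$. Then (27) gives $|a_i|\le C\lambda_n\langle t\rangle^{-2}$, so the velocities change by $O(\lambda_n)$ in total. The bounds therefore persist for all times, and tameness follows.

**Step 3 ($\lim\lambda_n>0$).** We dilate by the bounded factors $1/\lambda_n$ and work with solutions of (1). By Step 1 and Lemma 2.5a), applied with a shifted time origin, the $\gamma_i$ are uniformly bounded on each half-line $t\le T$. Lemma 2.7 then bounds $r$ from below on each such half-line.

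On compact time intervals, (21) and (14) now bound $\int|a_i|^2ds$ and $\int|K_i|\,ds$. Integrating (15) up to a later point where $|a_i|$ is controlled bounds $|a_i|$ itself, and (1) bounds $\dot a_i$. A subsequence thus converges in $C^2_{\rm loc}$ to a solution. By Fatou's lemma, this solution has $E_{\rm rad}\le E$.

By Theorem 1.2, the limit has bounded Lorentz factors and distinct final velocities $V_k^+$. Fix $\delta$ small in terms of the $V_k^+$. For large $T$ and $n\ge n(T)$, the $n$-th solution satisfies
$$|v_k(T)-V_k^+|\le\delta/2,\qquad|x_k(T)-V_k^+T|\le\delta T,\qquad\gamma_k\le G\ \text{ on }(-\infty,T],$$
with $G$ independent of $T$. As long as $|v_k-V_k^+|\le\delta$ after time $T$, we have $r\ge ct$. Lemma 2.8 then gives $|a_i|\le C/t^2$, so the velocities change by at most $C/T$. Once $T$ is fixed with $C/T<\delta/2$, these bounds persist forever. Together with the bounds for $t\le T$, they give a common $M$. ∎

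*Proof of Theorem 1.1.* By Proposition 2.1 and Lemma 2.2, $\Sigma$ is relatively compact in $[0,1]\times B$. The bound $r\ge\langle t\rangle/M$ passes to limits, so every limit point lies in $\mathcal O$ and hence in $\Sigma$. Theorem 2.1 provides a fixed point with $\lambda=1$, that is, a solution of (1).

Property a) is contained in (10). Property b) follows from (11), (12) and (18). Property c) follows from b) and Lemma 2.3. Since (1) expresses $\dot a_i$ through derivatives of order at most two, the solution is smooth. ∎

## 3. Proof of Theorem 1.2

We fix a planar solution with $E_{\rm rad}<\infty$. Its Lorentz factors are not yet known to be bounded in the future, so our estimates must be uniform in them. We say that the solution *escapes* if $\int|a_i|\,ds$ over $t\ge0$ is finite for $i=1,2$ and the resulting final velocities are distinct.

We use two facts repeatedly. First, $|\dot v_i|\,dt\le|a_i|\,ds$ in every frame. Second, $\mu[J]\to0$ as the initial point of a future half $J$ of a world line tends to infinity, because $\mu$ is finite and every plane meets the world line only once.

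**Proposition 3.1.** *If $\liminf_{t\to\infty}d_i<\infty$ for one of the charges, then the solution escapes.*

*Proof.* Say $d_1$ is bounded along points $q_n$ of world line $1$ that tend to future infinity. View the solution in the rest frame of charge $1$ at $q_n$, with origin $q_n$. By Lemma 2.5b), the Lorentzian distance from any fixed point to $q_n$ tends to infinity. The time coordinate of that point in the $n$-th frame therefore tends to $-\infty$.

It follows that, for every $T$, the planes meeting either world line at times $\ge-T$ of the $n$-th frame have measure tending to zero. Let $\mu_n$ be this measure for $T=0$. Along a subsequence the motions converge locally uniformly, and Lemma 2.6a) applies to the limit.

**Step 1 ($|X|$ is not constant).** Otherwise both limit curves have the same constant velocity $V$. Along a further subsequence, $y(\cdot,\nu)\to0$ in $L^2_{\rm loc}(dh)$ for almost every $\nu$. For these $\nu$,
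$$\partial_hP(h,\nu)\to\frac{eV}{1-\nu\cdot V}\qquad\text{locally uniformly in }h.$$
At $h=0$ charge $1$ is at rest, so $|\partial_hP(0,\nu)|\le e_2/(1-|\nu|)$. Letting $\nu\to0$ gives $|V|\le e_2/e<1$.

Suppose that the velocities of charge $k$ on $[-1,1]$ accumulated at a unit vector $v_*$ as $n\to\infty$. Then (24) would give $e_k/(1-\nu\cdot v_*)\le e/(1-|V|)$ for almost every $\nu$, which is false. So the Lorentz factors are bounded on $[-1,1]$, and Lemma 2.7 shows that $X\ne0$. By Lemma 2.6b), two straight lines then solve (1). This contradicts $K_i\neq0$.

**Step 2 (the continuity argument).** By Step 1 and Lemma 2.6a), the limit curves have final velocities $V_1\ne V_2$ with $|V_k|\le1$. Equality is possible here. In the rest of this proof, $c$ and $C$ depend only on $V_1,V_2$. We choose, in this order, $\delta$ small, $t_0$ large, $\Lambda$ large and $n$ large, and we work in the $n$-th frame.

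By (21), the velocities converge uniformly on compact intervals on which $X\ne0$. We can therefore arrange that
$$|x_k(t_0)-V_kt_0|\le\frac{\delta t_0}{10},\qquad|v_k-V_k|\le\frac\delta{10}\ \text{ on }[t_0,\Lambda t_0],\qquad\mu_n\le\frac1{\Lambda t_0}.$$
Let $t_1\le\infty$ be maximal such that $|v_k-V_k|\le\delta$ on $[t_0,t_1)$ for $k=1,2$. On this interval, $|x_k-V_kt|\le\delta t$ and $r\ge ct$. By (21),

$$\int_{t_0}^{t_1}|\dot v_k|^2dt\le\frac C{t_0},\qquad\int_{\Lambda t_0}^{t_1}|\dot v_k|^2dt\le\frac C{\Lambda t_0}.\tag{28}$$

Let $T_i$ be the time at which charge $i$ enters the future light cone of $(t_0,x_j(t_0))$. It is finite by Lemma 2.5b). We improve the bound on $v_i$ separately before and after $T_i$.

**Step 3 (before $T_i$).** Only the case $T_i>\Lambda t_0$ needs an argument. Let $\zeta(t)$ be the unit vector from $x_j(t_0)$ towards $x_i(t)$. On $[t_0,T_i]$, the function $t-|x_i(t)-x_j(t_0)|$ increases by $r(t_0)\le3t_0$. Its derivative is $1-\zeta\cdot v_i\ge|\zeta-v_i|^2/2$. Hence
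$$\int_{t_0}^{T_i}|\zeta-v_i|^2dt\le6t_0,\qquad|\dot\zeta|\le\frac{|\zeta-v_i|}{t-t_0}\quad\text{on }(t_0,T_i].$$
At $t=\Lambda t_0$, the length $|x_i(t)-x_j(t_0)|$ lies between $(\Lambda-1)t_0$ and $(\Lambda+2)t_0$. So $|\zeta-V_i|\le\delta/10+C/\Lambda$ there.

For $\Lambda t_0\le t<\min(T_i,t_1)$, we integrate $\dot\zeta$ and the derivative of $|\zeta-v_i|^2$. Cauchy–Schwarz and (28) give
$$|\zeta-V_i|\le\frac\delta{10}+C\Lambda^{-1/2},\qquad|\zeta-v_i|^2\le\Big(\frac\delta5\Big)^2+C\Lambda^{-1/2}.$$
For large $\Lambda$ we conclude that $|v_i-V_i|\le\delta/2$ on this interval.

**Step 4 (after $T_i$).** Let $J$ be the arc of world line $i$ with $\max(T_i,\Lambda t_0)\le t<t_1$. Its retarded times $t'$ lie in $[t_0,t)$. If $\hat n$ is the spatial direction of $R$, then
$$(t-t')(\hat n-V_j)=(V_i-V_j)t+O(\delta t).$$
Thus $|\hat n-v_j(t')|\ge c$, and so $1-\hat n\cdot v_j(t')\ge c$. By (14) and (28),

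$$\int_J|K_i|\,ds\le\frac C{t_0}+C\int_{t_0}^{t_1}\frac{|\dot v_j(t')|}{t'}\,dt'\le\frac C{t_0}.\tag{29}$$

We claim that also

$$\int_J|a_i|^2ds\le C/t_0.\tag{30}$$

If $|V_i|<1$, this follows from (28). Suppose $|V_i|=1$, so that $\gamma_i\ge c\delta^{-1/2}$ on $J$. Let $S$ be the set of planes that meet $J$ and have slope less than $1/2$ in the rest frame of the meeting point. Let $\mu^{(k)}$ be the measure (19) formed with charge $k$ alone. Evaluating $\mu^{(i)}$ in these rest frames gives
$$c\int_J|a_i|^2ds\le\mu^{(i)}(S)\le2\mu_n+2\mu^{(j)}(S).$$

A plane in $S$ that meets $J$ at time $t$ has $|\nu-v_i(t)|\le C/\gamma_i$, hence $|\nu-V_i|\le C\sqrt\delta$. Since $V_i\cdot V_j<1$, this implies $\nu\cdot(x_i(t)-x_j(t))>0$. The plane therefore meets world line $j$ before time $t$. Being space-like, it does so after the retarded time $t'\ge t_0$. At that meeting point $1-\nu\cdot v_j\ge c$. Consequently
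$$\mu^{(j)}(S)\le C\int_{t_0}^{t_1}|\dot v_j|^2dt\le C/t_0,$$
which proves (30).

By (16), (29) and (30), $\int_J|a_i|\,ds\le Ct_0^{-1/2}\le\delta/4$. Together with Step 3, this gives $|v_i-V_i|\le3\delta/4$ on $[t_0,t_1)$ for both charges. Hence $t_1=\infty$, the accelerations are integrable, and the final velocities are distinct. ∎

**Proposition 3.2.** *If $d_1\to\infty$ and $d_2\to\infty$ as $t\to\infty$, then the solution escapes.*

*Proof.* We follow a light ray reflected back and forth between the charges. Choose $p_0$ on one world line, and let $p_{k+1}$ be the point where the other world line meets the future light cone of $p_k$. These points exist by Lemma 2.5b). They tend to infinity because the world lines are disjoint.

Let $J_k$ be the arc from $p_{k-1}$ to $p_{k+1}$. It consists of the retarded points of $J_{k+1}$. Let $\Theta_k$ be the integral of $|a|\,ds$ over $J_k$, and let $L_k$ be the infimum of $\rho$ over all emission points in $J_k\cup J_{k+1}\cup\cdots$. Since $\rho\ge d_j/2$, we have $L_k\to\infty$. By (22), the last term of (16) tends to zero, uniformly over all arcs in $J_k\cup J_{k+1}\cup\cdots$.

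**Step 1 ($\Theta_k\to0$).** Let $z_j(s')\in J_k$. Denote by $(t_p,x_p)$ the coordinates of $p_k$ in the rest frame centered at $z_j(s')$. These two points are not time-like separated, so $\varphi:=t_p+|x_p|\ge0$. Differentiating
$$t_p=-u_j\cdot(p_k-z_j),\qquad|x_p|^2=t_p^2+|p_k-z_j|^2$$
gives $d\varphi/ds'\le-1+|a_j|\varphi$.

The light emitted at $z_j(s')$ reaches world line $i$ at a point $\rho\,(1,n)$ in the causal future of $p_k$. Thus $\rho-t_p\ge|x_p|-\rho$, that is, $\rho\ge\varphi/2$. It follows that $\rho\ge(L_k+\varphi)/3$ and
$$\int_{J_k}\frac{ds'}{\rho^2}\le9\int_{J_k}\frac{-d\varphi/ds'+|a_j|\varphi}{(L_k+\varphi)^2}\,ds'\le\frac{9(1+\Theta_k)}{L_k}.$$
By (13) and (16), $\Theta_{k+1}\le C(1+\Theta_k)/L_k+o(1)$. Hence $\Theta_k\to0$.

Let $\Gamma_k$ be the relative Lorentz factor of the velocities at $p_k$ and $p_{k+1}$.

**Step 2 ($\Gamma_k$ does not tend to one).** Suppose that it does. Work in the rest frame centered at a late point of world line $i$. Put $d=d_i$, and let $n_0$ be the unit vector from charge $j$ to charge $i$ at time zero.

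By Step 1, both speeds are $o(1)$ during any fixed number of reflections before and after time zero. Each of these light rays therefore takes the time $(1+o(1))d$. For every fixed $C_1$, it follows that on $|t|\le C_1d$ the speeds are $o(1)$ and $x_i-x_j=d\,n_0+o(d)$.

Since $C_1$ is arbitrary, Lemma 2.8 gives $a_1,a_2=O(d^{-2})$ on each such interval. By (2), the forces then equal the Coulomb forces up to $o(d^{-2})$. Integrating (1) with the factor $e^{-s/\tau_k}$ over a future proper time $d$ gives, on the same intervals,
$$a_i=\frac{e_1e_2}{m_id^2}(0,n_0)+o(d^{-2}),\qquad a_j=-\frac{e_1e_2}{m_jd^2}(0,n_0)+o(d^{-2}).$$

By (17), the Doppler factor $D=\rho/\sigma$ satisfies
$$\frac{d\log D}{ds}=\frac{a_i\cdot R}\sigma-\frac{a_j\cdot R}{D\rho}+\frac{2\Gamma-D-D^{-1}}\rho .$$
Every Doppler factor obeys $D+D^{-1}\le2\Gamma$, so the last term is nonnegative. Since $R=d\,(1,n_0)+o(d)$, the first two terms add up to
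$$\frac{e_1e_2}{d^2}\Big(\frac1{m_1}+\frac1{m_2}+o(1)\Big)>0 .$$
Thus $D$ is eventually strictly increasing along both world lines. It tends to one, so eventually $D<1$. By $ds=D\,ds'$, the proper lengths of the arcs $J_k$ then decrease. But these lengths are $(2+o(1))d$ and tend to infinity, a contradiction.

**Step 3 (summability).** By Step 2, there is $c_0>0$ with $\Gamma_k\ge1+c_0$ for arbitrarily large $k$. Fix $\delta$ small in terms of $c_0$. Take such a $k$ so large that $\Theta_l\le\delta/3$ for all $l\ge k$. We show by induction that
$$S_l:=\Theta_k+\dots+\Theta_l\le\delta\qquad\text{for all }l\ge k .$$
This is clear for $l\le k+2$. If it holds for $l-1$, then $S_l\le2\delta$.

Let $J$ be the union of those arcs among $J_{k+1},\dots,J_{l-1}$ that lie on world line $j$. Use the rest frame of charge $j$ at whichever of $p_k,p_{k+1}$ lies on its world line. The points of world line $i$ that are simultaneous with points of $J$ belong to $J_k\cup\dots\cup J_l$. During $J$, therefore, $|v_j|\le2\delta$, while $v_i$ stays within $2\delta$ of a fixed vector whose length is bounded below in terms of $c_0$.

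It follows that $r(t')\ge c|t'-t_*|$ on $J$ for some $t_*\in\mathbb R$. As $\rho\ge\max(L_k,\,c\,r(t'))$, we obtain $\int_J\rho^{-2}ds'\le C/L_k$. Applying (13) and (16) once for each world line gives
$$S_l\le\Theta_k+\Theta_{k+1}+C/L_k+o(1)\qquad(k\to\infty),$$
uniformly in $l$. For large $k$ the right-hand side is at most $\delta$, which closes the induction.

The accelerations are thus integrable. Since $\delta$ is small in terms of $c_0$, the final velocities are distinct. ∎

*Proof of Theorem 1.2.* By Propositions 3.1 and 3.2, the solution escapes. Its Lorentz factors are therefore bounded for all times, and $r(t)\ge ct$ for large $t$. Lemma 2.8 gives $|a_i|=O(t^{-2})$. ∎

## References

[1] G. Bauer, *Ein Existenzsatz für die Wheeler-Feynman-Elektrodynamik*, Herbert Utz Verlag, München, 1997.

[2] G. Bauer, D.-A. Deckert, D. Dürr and G. Hinrichs, Global solutions to the electrodynamic two-body problem on a straight line, arXiv:1603.05115.

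[3] D.-A. Deckert and G. Hinrichs, Electrodynamic two-body problem for prescribed initial data on the straight line, arXiv:1507.04991.

[4] P. A. M. Dirac, Classical theory of radiating electrons, *Proc. Roy. Soc. London A* 167 (1938), 148–169.

[5] R. D. Driver, A two-body problem of classical electrodynamics: the one-dimensional case, *Ann. Physics* 21 (1963), 122–142.

[6] C. J. Eliezer, The hydrogen atom and the classical theory of radiation, *Proc. Cambridge Philos. Soc.* 39 (1943), 173–180.

[7] A. Granas and J. Dugundji, *Fixed Point Theory*, Springer, 2003.

[8] J. K. Hale and A. P. Stokes, Some physical solutions of Dirac-type equations, *J. Math. Phys.* 3 (1962), 70–74.

[9] J. Huschilt and W. E. Baylis, Numerical solutions to two-body problems in classical electrodynamics: head-on collisions with retarded fields and radiation reaction. I. Repulsive case, *Phys. Rev. D* 13 (1976), 3256.

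[10] J. D. Jackson, *Classical Electrodynamics*, 3rd ed., Wiley, 1999.

[11] F. Rohrlich, *Classical Charged Particles*, 3rd ed., World Scientific, 2007.

[12] M. V. S. Saketh, J. Vines, J. Steinhoff and A. Buonanno, Conservative and radiative dynamics in classical relativistic scattering and bound systems, arXiv:2109.05994.

[13] J. A. Wood, A simple criterion for local hypersurfaces to be algebraic, *Duke Math. J.* 51 (1984), 235–237.

[14] J. Zou, Modified scattering for a retarded two-body system with complete Landau–Lifshitz radiation reaction, arXiv:2612.38158.
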